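\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\VZ}{\mathbf Z}
\newcommand{\sF}{\mathsf F}
\newcommand{\Mt}{\widetilde M}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{Density of mKdV-Stationary Legendrian Curves\\ in the Pseudohermitian 3-Sphere}
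\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calini, Ivey and Musso realized the mKdV hierarchy by flows $\VZ_n$ of Legendrian curves in the 3-sphere, and studied the closed curves that move rigidly under $\VZ_1$. We treat all $n$. We prove that every closed Legendrian curve is the limit, in $H^r$ for all $r<2$, of closed Legendrian curves $\gamma_n$ that move rigidly under the single flow $\VZ_n$. Hence every Legendrian knot type contains a $\VZ_n$-stationary knot for all large $n$. The exponent is sharp: the stationary curves of all orders together are nowhere dense in $H^2$.
\end{abstract}

\section{Introduction}

Among the solutions of an integrable curve flow, the simplest are those that move without changing shape. For the lowest flow of a hierarchy these are typically elastic curves, which can be written in elliptic functions and whose closed representatives have very special shapes \cite{He,LS}. For the higher flows they are governed by differential equations of growing order, and one may ask how much freedom this growth brings. In this article, we answer that question for the mKdV flows of Legendrian curves in the unit sphere $S^3\subset\C^2$.

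A unit-speed curve $\gamma$ in $S^3$ is Legendrian if $\langle\gamma',\gamma\rangle=0$. It then satisfies $\gamma''=-\gamma+\ri k\gamma'$ for a real function $k$, its curvature. Calini, Ivey and Musso \cite{CIM} constructed $\mathrm U(2)$-invariant Hamiltonian flows $\gamma_t=\VZ_n[\gamma]$, $n\ge1$, which lift the Goldstein--Petrich flows \cite{GP} and induce the mKdV hierarchy
\[
k_t=\sF_n',\qquad \sF_0=k,\qquad \sF_{n+1}=\big(\delta^2+k\,\delta^{-1}k\,\delta\big)\sF_n .
\]
Here $\delta$ and the prime denote the derivative in arclength $s$, and $\delta^{-1}$ selects the differential polynomial without constant term. Thus $\sF_1=k''+\frac12k^3$; in the notation of \cite{CIM}, $\sF_n=\mathtt E\rho_{n+1}$. A curve is \emph{$\VZ_n$-stationary} if its evolution has the form $\mathrm A(t)\gamma(s-at)$, with $\mathrm A(t)\in\mathrm U(2)$ and $a\in\R$.

For $n=1$, the closure conditions for stationary curves were expressed in \cite{CIM} by two elliptic integrals, and a symmetric family of closed solutions was explored, in part numerically. Kobayashi \cite{Ko} has since constructed closed stationary curves of the first flow in the Heisenberg group and in $\widetilde{\mathrm{SL}}(2,\R)$; see also \cite{MN} for the hierarchy in the Heisenberg group. We are not aware of earlier results on the shapes or knot types that can occur for larger $n$.

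By a \emph{loop} we mean a smooth Legendrian immersion $\R/\Z\to S^3$ of constant speed. We compare loops in the Sobolev spaces $H^r(\R/\Z,\C^2)$, and pass to arclength when computing. Convergence in $H^{2-}$ means convergence in $H^r$ for every $r<2$. It implies convergence in $C^1$.

\begin{Theorem}\label{main}\
\begin{itemize}\itemsep=0pt
\item[\rm(a)] Every loop is the limit in $H^{2-}$ of a sequence of loops $\gamma_n$ such that the curvature of $\gamma_n$ satisfies $\sF_n=0$. In particular, $\gamma_n$ is $\VZ_n$-stationary with $a=0$.
\item[\rm(b)] A loop which is a limit in $H^2$ of stationary loops, with arbitrary $n$ and $a$, is real-analytic. The set of all stationary loops is nowhere dense in the $H^2$ topology.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{knots}
Every Legendrian isotopy class of knots in $S^3$ contains a $\VZ_n$-stationary knot for all sufficiently large $n$.
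\end{Corollary}

The closest earlier results concern finite-gap curves, which are stationary for some \emph{linear combination} of the flows of a hierarchy. Following the work of Marchenko and Ostrovskii on Hill's equation \cite{MO}, Grinevich \cite{Gr} proved that closed finite-gap curves are dense among closed curves in $\R^3$. Klein and Kilian \cite{KK1,KK2} proved $H^2$-density in all space forms of dimension two and three. In those theorems the coefficients of the combination are free, whereas in Theorem~\ref{main}(a) they are all prescribed. The difference is essential, since by part (b) the $H^2$ statement is false for single flows. Our approximating curves carry rapid oscillations, which disappear in $C^1$ but make the curve rigid under $\VZ_n$.

The proof uses several established ideas: the description of stationary equations by polynomial solutions of a Lax equation \cite{GH}, quasiconformal surgery \cite{BF}, and the isoperiodic deformations of Grinevich and Schmidt \cite{GS}, which Calini and Ivey \cite{CI} used to produce finite-gap cable knots. The new step is to place just over half of the branch points of the spectral curve on a large circle. The stationary equations then become solvable for every large $n$.

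The paper is organized as follows:
\begin{itemize}\itemsep=0pt
\item[--] In Section~\ref{sec2}, we characterize the $\VZ_n$-stationary loops, for every $n$, by their monodromy.
\item[--] In Section~\ref{sec3}, we modify the monodromy of a given loop by surgery, first closing all but finitely many gaps and then inserting branch points on a circle.
\item[--] In Section~\ref{sec4}, we prove Theorem~\ref{main} and Corollary~\ref{knots}.
\item[--] In Section~\ref{sec5}, we list some questions that remain open.
\end{itemize}

\section{Legendrian curves and their monodromy}\label{sec2}

\subsection{Moving frames and closure}

We use the unit quaternions
\[
\be_1=\begin{pmatrix}-\ri&0\\0&\ri\end{pmatrix},\qquad
\be_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \be_3=\be_1\be_2,
\]
and write $\langle\,,\rangle$ for the complex bilinear form on traceless matrices that makes them orthonormal. A matrix function $F$ of $\la\in\C$ is \emph{symmetric} if $F(\bar\la)=\be_2\overline{F(\la)}\be_2^{-1}$ and $F(-\la)=\be_3F(\la)\be_3^{-1}$. The first condition says that its coefficients in the basis $I,\be_1,\be_2,\be_3$ commute with complex conjugation.

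For real $k\in L^2(0,L)$, let $\Psi(s,\la)$ solve
\[
\Psi'=\Psi U,\qquad U=\la\be_1+\tfrac12k\be_3,\qquad \Psi(0,\la)=I.
\]
The \emph{monodromy} $M(\la)=\Psi(L,\la)$ is entire, symmetric and $\SL$-valued. We write $\Delta=\frac12\operatorname{tr}M$. We need the standard estimate \cite[Chapter~I]{GK}
\begin{equation}\label{asym}
\Psi(s,\la)=e^{s\la\be_1}+o\big(e^{s|\Im\la|}\big),\qquad |\la|\to\infty,
\end{equation}
which is uniform for $0\le s\le L$ and $k$ in a compact subset of $L^2$. For smooth $k$ the error is $O(|\la|^{-1}e^{s|\Im\la|})$.

The frame $\Gamma=(\gamma\ \gamma')\in\mathrm U(2)$ of a Legendrian curve satisfies $\Gamma'=\Gamma\big(\frac{\ri}2kI+\be_2+\frac12k\be_1\big)$. Choose $C_0\in\mathrm{SU}(2)$ conjugating $\be_2,\be_1$ to $\be_1,\be_3$. Then
\begin{equation}\label{frame}
\Gamma(s)=e^{\frac{\ri}2\int_0^sk}\;\Gamma(0)\,C_0^{-1}\Psi(s,1)\,C_0 .
\end{equation}
Since $M(0)=\exp\big(\frac12\be_3\int_0^Lk\big)$, a smooth $L$-periodic $k$ is the curvature of a loop of length $L$ if and only if $M(0)=M(1)=\pm I$.

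The \emph{rescaled} function $\sigma^{-1}k(s/\sigma)$ has period $\sigma L$ and monodromy $M(\sigma\la)$. Hence $k$ gives a loop after rescaling whenever $M(0)=M(\sigma)=\pm I$ for some $\sigma>0$. As $\sF_n$ is homogeneous, rescaling preserves the equation $\sF_n=0$.

\begin{Lemma}\label{conv}
A real function $k\in L^2(0,L)$ is determined by its monodromy. Moreover, let $\gamma$ be a loop of length $L$ with monodromy $M$. Let $k_j$ be smooth $L$-periodic functions, bounded in $L^2$, whose monodromies satisfy $M_j\to M$ pointwise and $M_j(0)=M_j(\sigma_j)=\pm I$ with $\sigma_j\to1$. Then the corresponding loops, taken with the initial frame of $\gamma$, converge to $\gamma$ in $H^{2-}$.
\end{Lemma}

\begin{proof}
The first assertion is classical, and has the following short proof. Let $k,\tilde k$ have the same monodromy, and fix $s$. Form a matrix $Y$ from the first row of $e^{\ri s\la}\Psi(s,\la)$ and the second row of $e^{\ri(L-s)\la}M^{-1}\Psi(s,\la)$, and form $\tilde Y$ likewise. By \eqref{asym} on $[0,s]$ and on $[s,L]$, both tend to $I$ as $\la\to\infty$ with $\Im\la\ge0$. They are obtained from $\Psi$ and $\tilde\Psi$ by the same left factor, so $\Psi^{-1}\tilde\Psi=Y^{-1}\tilde Y\to I$. By symmetry this also holds in the lower half-plane. Liouville's theorem gives $\Psi=\tilde\Psi$, so $k=\tilde k$.

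For the second assertion, suppose that a subsequence of $k_j$ converges weakly to $\tilde k$. By the Arzel\`a--Ascoli theorem and the integral equation for $\Psi_j$, we have $\Psi_j\to\tilde\Psi$ locally uniformly in $(s,\la)$. So $\tilde k$ has monodromy $M$, and is the curvature of $\gamma$. By \eqref{frame} the loops converge uniformly. They are bounded in $H^2$, so they converge in $H^{2-}$.
\end{proof}

\subsection{Monodromies of finite type}

\begin{Definition}
An entire symmetric map $M\colon\C\to\SL$ is of \emph{finite type}, with period $L$, if for large $|\la|$
\begin{equation}\label{ft}
M=\exp(p\nu)=\cos p+\nu\sin p,\qquad p=L\la+O(1/\la),\qquad \nu=\be_1+O(1/\la),
\end{equation}
where $\nu^2=-I$, and $p-L\la$ and $\nu$ are holomorphic at $\infty$.
\end{Definition}

For such a map, the ratios of the components of $M-\Delta$ are meromorphic on the Riemann sphere, hence rational. Therefore
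\[
M=\Delta+f\xi,\qquad \xi=x\be_1+y\be_2+z\be_3,
\]
where $f$ is entire, $x,y,z$ are polynomials with no common zero, and $x$ is monic. We call $d=\deg x$ the \emph{degree} of $M$. By symmetry and \eqref{ft}, the three polynomials are real, $x$ and $y$ have the parity of $d$, $z$ has the opposite parity, and $\deg y,\deg z<d$. We define the polynomial $R$, its roots $E_l$ and the numbers $r_m$ by
\begin{equation}\label{Rdef}
\det\xi=R(\la^2),\qquad R(E)=\prod_{l=1}^d(E-E_l),\qquad \prod_{l=1}^d(1-E_lt)^{-1/2}=\sum_{m\ge0}r_mt^m,
\end{equation}
with $r_m=0$ for $m<0$. Then $1-\Delta^2=f^2R(\la^2)$, and $\nu=\xi/\sqrt R$ near $\infty$.

We call the zeros of $f$ \emph{scalar points}, since $M=\pm I$ there, and the $2d$ zeros of $R(\la^2)$ \emph{branch points}. Both notions are local, and make sense wherever an $\SL$-valued map is holomorphic. Indeed, the multiplicity of a scalar point is the order of vanishing of $M-\Delta$, and the multiplicity of a branch point is the order of $1-\Delta^2$ minus twice that of $M-\Delta$. We say that $M$ is \emph{regular} if it is of finite type, its scalar points are simple, and none of them is a branch point.

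\begin{Proposition}\label{realize}
A map of finite type is the monodromy of a real-analytic $L$-periodic function $k$, and
\begin{equation}\label{trace}
p=L\la+\frac1{8\la}\int_0^Lk^2\,ds+O(\la^{-2}).
\end{equation}
\end{Proposition}

\begin{proof}
Consider the Lax equation $\xi'=[\xi,U]$, that is,
\begin{equation}\label{lax}
x'=ky,\qquad y'=2\la z-kx,\qquad z'=-2\la y,
\end{equation}
where $k/2$ is defined to be the coefficient of $\la^{d-1}$ in $z$. This is a polynomial vector field on the space of triples with the degrees and parities above. It preserves $x^2+y^2+z^2$, so its orbits are bounded. The orbit through the given $\xi$ thus defines a real-analytic function $k$ on $\R$, and $\xi(s)=\Psi^{-1}\xi(0)\Psi$.

Put $\nu(s)=\xi(s)/\sqrt R$. Its $\be_1$-component is $1-k^2/(8\la^2)+\cdots$, and $U-\la\nu=O(1/\la)$. The matrix $Q(s)=\exp(-s\la\nu(0))\Psi(s)$ satisfies
\begin{equation}\label{Qeq}
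Q'=Q\,\big(U-\la\nu(s)\big),\qquad Q(0)=I,
\end{equation}
so $Q=I+O(1/\la)$. The entire function $M^{-1}\Psi(L)=\exp\big((L\la-p)\nu(0)\big)Q(L)$ therefore tends to $I$ at infinity, and equals $I$. Since $M$ commutes with $\xi(0)$, we get $\xi(L)=\xi(0)$, so $k$ is periodic. Finally, $Q(L)=\exp\big((p-L\la)\nu(0)\big)$, and the coefficient of $\be_1/\la$ in \eqref{Qeq} gives \eqref{trace}.
\end{proof}

\subsection{The mKdV hierarchy}

A curve is $\VZ_n$-stationary if and only if $\sF_n'+ak'=0$ for some $a$. Necessity is clear. Conversely, under this equation the field $\VZ_n+a\gamma'$ preserves arclength and curvature, so it equals $B\gamma$ for a constant $B\in\mathfrak u(2)$. Then $e^{tB}\gamma(s-at)$ is the evolution of $\gamma$.

For any smooth $k$, the Lax equation has a unique formal solution
\[
\nu=\sum_{j\ge0}\la^{-2j}\big(X_j\be_1+\la^{-2}Y_j\be_2+\la^{-1}W_j\be_3\big),\qquad X_0=1,\qquad \det\nu=1
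\]
(see, e.g., \cite{GH}). By \eqref{lax}, its coefficients satisfy
\[
W_0=\tfrac12k,\qquad W_j'=-2Y_j,\qquad X_{j+1}'=kY_j,\qquad 2W_{j+1}=Y_j'+kX_{j+1}.
\]
The condition $\det\nu=1$ makes $X_{j+1}$ a differential polynomial without constant term. Hence $W_n=\frac12(-4)^{-n}\sF_n$. In the finite type case, this series is the expansion of $\xi(s)/\sqrt R$.

\begin{Proposition}\label{crit}
A smooth $L$-periodic function $k$ satisfies $\sF_n'+ak'=0$ for some $a$ if and only if its monodromy is of finite type and
\begin{equation}\label{vanish}
r_m=0\quad\text{for}\quad n-g<m<n,\qquad\text{where } g=\lfloor d/2\rfloor .
\end{equation}
If, in addition, $d=2g$ and $r_n=0$, then $\sF_n=0$.
\end{Proposition}

\begin{proof}
In the finite type case write $z=\sum_iz_i(s)\la^{d-1-2i}$, so that $W_n=\sum_iz_ir_{n-i}$ and $z_0=k/2$. If $d=2g$, the sum runs over $0\le i<g$. If $d=2g+1$, there is one more coefficient $z_g$, which is constant by \eqref{lax}. Thus \eqref{vanish} gives $W_n'=r_nW_0'$, and gives $W_n=r_nW_0$ when $d$ is even.

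Conversely, suppose $W_n'+\tilde aW_0'=0$, and let $V$ be the polynomial part of $(\la^{2n+1}+\tilde a\la)\nu$. Then $V'-[V,U]=(W_n'+\tilde aW_0')\be_3=0$. It follows that $\nu=V/\sqrt{\det V}$ is holomorphic at $\infty$ and, by periodicity, that $M$ commutes with $\nu(0)$. By \eqref{Qeq}, $M=\exp(L\la\nu(0))Q(L)$, where $Q(L)=I+O(1/\la)$ has determinant $1$ and commutes with $\nu(0)$. So $M$ is of finite type.

Since $\xi$ has no zeros, $V(0)=q\xi$ for a polynomial $q$. Hence $q\sqrt R=\la^{2n+1}+\tilde a\la+O(1/\la)$, or
\[
\sum_m r_m\la^{2n+1-d-2m}=q+O(\la^{1-d}).
\]
The coefficients with $1-d<2n+1-d-2m<0$ must vanish, which is \eqref{vanish}.
\end{proof}

Together, these results give the closure conditions for every $n$.

\begin{Corollary}
Modulo $\mathrm U(2)$, the $\VZ_n$-stationary loops of length $L$ correspond bijectively to the maps $M$ of finite type and period $L$ that satisfy \eqref{vanish} and $M(0)=M(1)=\pm I$.
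\end{Corollary}

\section{Surgery on the monodromy}\label{sec3}

\subsection{Straightening}

We shall patch holomorphic maps together with cut-off functions, and then restore holomorphy. Let $\Mt\colon\C\to\SL$ be smooth and symmetric, and holomorphic off a compact set $\Sigma$. Suppose that near each point of $\Sigma$ we can write $\Mt=\exp(p\nu)$, with $p,\nu$ smooth, $\nu^2=-I$, $\sin p\neq0$ and $\partial p\ne0$. Put
\[
\mu=\dbar p/\partial p,\qquad D=\dbar-\mu\partial,\qquad \alpha=-\tfrac12\nu\,D\nu
\]
on $\Sigma$, and $\mu=0$, $\alpha=0$ elsewhere. These functions are smooth and independent of the choice of $(p,\nu)$. From $Dp=0$ and $\nu\,D\nu=-(D\nu)\nu$ we obtain
\begin{equation}\label{DM}
D\Mt=[\Mt,\alpha],\qquad \operatorname{tr}\alpha=0.
\end{equation}
Let $\|\cdot\|=\|\cdot\|_{L^{4/3}}+\|\cdot\|_{L^4}$, and call $\ep=\|\mu\|_{L^\infty}+\|\mu\|+\|\alpha\|$ the \emph{defect} of $\Mt$.

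\begin{Lemma}\label{straight}
There are absolute constants $\ep_0,C>0$ with the following property. If $\ep\le\ep_0$, there exist a homeomorphism $\phi$ of $\C$, a map $G\colon\C\to\SL$ and an entire symmetric map $M$ such that
\[
M\circ\phi=G\Mt G^{-1},\qquad \phi=\la+\phi_1/\la+\cdots,\qquad G=I+O(1/\la),
\]
with $\phi$ and $G$ holomorphic off $\Sigma$. Moreover:
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $|\phi-\la|+|G-I|\le C\ep$ everywhere, and $|\phi_1|\le C\|\mu\|_{L^1}$. If $\Sigma\subset\{|\la|\ge\ell\}$, then $|\phi-\la|+|G-I|\le C\ell^{-1/2}$ for $|\la|\le\ell/2$.
\item[\rm(ii)] $\phi$ is odd and commutes with conjugation. It carries the scalar points and branch points of $\Mt$ to those of $M$, preserving multiplicities.
\item[\rm(iii)] $\phi$ depends analytically on $\mu$. Its derivative at $\mu=0$ is the solution of $\dbar\dot\phi=\dot\mu$ that vanishes at $\infty$.
\item[\rm(iv)] If $\Mt$ has the form \eqref{ft} near $\infty$, with exponent $\tilde p$, then $M$ is of finite type and $p\circ\phi=\tilde p$.
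\end{itemize}
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the Cauchy transform, so that $\dbar\mathcal Cu=u$, and let $\mathcal S=\partial\mathcal C$. The operator $\mathcal S$ is bounded on $L^q$ for $1<q<\infty$ \cite[Chapter~4]{AIM}, and $\sup|\mathcal Cu|\le C\|u\|$ by H\"older's inequality. So for small $\ep$ the equations
\[
u=\mu+\mu\,\mathcal Su,\qquad v=\alpha+\mu\,\mathcal Sv+(\mathcal Cv)\alpha
\]
have unique solutions, given by Neumann series. They are supported in $\Sigma$ and satisfy $\|u\|+\|v\|\le C\ep$. Put $\phi=\la+\mathcal Cu$ and $G=I+\mathcal Cv$, so that $D\phi=0$ and $DG=G\alpha$.

Thus $\phi$ is the principal solution of the Beltrami equation. It is a homeomorphism, and every $W^{1,2}_{\rm loc}$ solution of $DF=0$ is a holomorphic function of $\phi$ \cite[Chapter~5]{AIM}. By \eqref{DM}, this applies to $\det G$, which is bounded and hence equal to $1$, and to $G\Mt G^{-1}$. This defines $M$. The symmetries follow from the uniqueness of $u$ and $v$.

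For the second estimate in (i), use $\pi|\phi_1|\le\|u\|_{L^1}\le\|\mu\|_{L^1}+C\|\mu\|_{L^2}^2$. For the third, use H\"older's inequality and the fact that $1/\la$ has $L^4$ norm $O(\ell^{-1/2})$ on $\{|\la|\ge\ell/2\}$. Part (ii) holds because $\operatorname{tr}\Mt\neq\pm2$ on $\Sigma$, while $\phi$ is conformal off $\Sigma$. Parts (iii) and (iv) are immediate from the construction.
\end{proof}

We call $M$ the \emph{straightening} of $\Mt$.

\begin{Lemma}\label{approx}
Let $\gamma$ be a loop of length $L$ with monodromy $M$. Let $\Mt_j$ be maps as in Lemma~{\rm\ref{straight}(iv)} that converge to $M$ locally uniformly and agree with $M$ at $0$ and $1$. Suppose that $\|\mu_j\|_{L^1}$ and the coefficients of $1/\la$ in $\tilde p_j$ are bounded, and that either $\ep_j\to0$ or $\operatorname{dist}(0,\Sigma_j)\to\infty$. Then the straightenings $M_j$ are, after rescaling, the monodromies of loops converging to $\gamma$ in $H^{2-}$.
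\end{Lemma}

\begin{proof}
By Proposition~\ref{realize}, $M_j$ is the monodromy of some $k_j$. By \eqref{trace}, (i) and (iv), the $k_j$ are bounded in $L^2$. By (i), $\phi_j\to\mathrm{id}$ and $G_j\to I$ locally uniformly, so $M_j\to M$. By (ii), $\sigma_j=\phi_j(1)$ is real and $M_j(0)=M_j(\sigma_j)=\pm I$. Now apply Lemma~\ref{conv}.
\end{proof}

\subsection{Closing the gaps}\label{cutsec}

For a large integer $J$, put $\ell_J=\pi(J+\frac12)/L$ and $\mathcal A_J=\{\,||\la|-\ell_J|\le\pi/(3L)\}$. On this annulus $|\sin L\la|\ge ce^{L|\Im\la|}$, with $c>0$ independent of $J$. Let $M^{\rm in}$ be an entire symmetric map into $\SL$, and let $p^{\rm out}$ be holomorphic, odd and real on $\mathcal A_J$. Suppose that on $\mathcal A_J$
\[
M^{\rm in}=e^{L\la\be_1}+O\big(J^{-1}e^{L|\Im\la|}\big),\qquad p^{\rm out}=L\la+O(1/J).
\]
Solving $\cos p=\frac12\operatorname{tr}M^{\rm in}$ near $L\la$, we find $M^{\rm in}=\exp(p\nu)$ with $p=L\la+O(1/J)$ and $\nu=\be_1+O(1/J)$. By Cauchy's estimates, the derivatives of these error terms are $O(1/J)$ on the annulus of half the width.

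Let $\chi$ be a radial function that passes from $1$ to $0$ across this smaller annulus, with gradient bounded independently of $J$. We join $M^{\rm in}$ to $\exp(p^{\rm out}\be_1)$ by the map $\exp(\tilde p\tilde\nu)$, where
\[
\tilde p=\chi p+(1-\chi)p^{\rm out},\qquad \tilde\nu=\frac{\chi\nu+(1-\chi)\be_1}{\sqrt{\det(\chi\nu+(1-\chi)\be_1)}} .
\]
We call this \emph{gluing along $\mathcal A_J$}. It makes $\mu$ and $\alpha$ of size $O(1/J)$ on a set of area $O(J)$. It therefore contributes $O(J^{-1/4})$ to the defect and $O(1)$ to $\|\mu\|_{L^1}$.

\begin{Proposition}\label{step1}
Every loop is a limit in $H^{2-}$ of loops whose monodromy is regular, of degree $2g$ with $g$ odd.
\end{Proposition}

\begin{proof}
Let $M$ be the monodromy of the loop, let $J$ be large and even, and put
\[
M^{\rm in}=M\exp\big(\tau\la(\la^2-1)\be_2\big),\qquad\tau\in\R .
\]
This map is symmetric and equals $M$ at $0,\pm1$. At any of its scalar points, $M$ commutes with $\be_2$. By \eqref{asym}, this happens at only finitely many points of the disc $|\la|\le\ell_{J+1}$. Each such point other than $0,\pm1$ is scalar for $M^{\rm in}$ only when $\tau$ lies in a discrete set.

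At $0,\pm1$, the $\la$-derivative of $M^{\rm in}$ lies in $\mathfrak{su}(2)$, and it is nonzero, hence invertible, for all but finitely many $\tau$. We can therefore choose $\tau$ so that $|M^{\rm in}-M|\le1/J$ on the disc, and so that the only scalar points there are $0,\pm1$, which are simple and are not branch points.

Glue $M^{\rm in}$ to $e^{L\la\be_1}$ along $\mathcal A_J$ and straighten. Outside $\mathcal A_J$, the glued map has only simple scalar points and no branch points. Inside, $1-\Delta^2$ has $4J+2$ zeros, by Rouch\'e's theorem and comparison with $\sin^2L\la$. Six of them are accounted for by $0,\pm1$. So the straightening is regular of degree $2(J-1)$. Lemma~\ref{approx} applies as $J\to\infty$.
\end{proof}

\subsection{Placing branch points on a circle}

\begin{Definition}
A loop is \emph{balanced} if its monodromy is regular, of degree $2g$, and exactly $g+1$ of the $2g$ roots of $R$ have maximal modulus, all of these being simple and non-real.
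\end{Definition}

\begin{Proposition}\label{step2}
A loop whose monodromy $M$ is regular of degree $2g_0$, with $g_0$ odd, is a limit in $H^{2-}$ of balanced loops.
\end{Proposition}

\begin{proof}
We shall insert $h=(g_0+3)/2$ pairs of nearby branch points, together with their symmetric images, on a circle $|\la|=N$. One auxiliary pair inside the circle will allow us to turn each of the others until both of its points lie on the circle.

\smallskip\noindent\emph{The parameters.}
Put $K=2h+2$. The function $\Theta(\eta)=\arctan(\eta-1)-\arctan(\eta+1)$ increases from $-\pi/2$ to $0$ on $(0,\infty)$. Hence
\[
I_j=\{\eta>0:\ |K\Theta(\eta)+\pi j|\le\pi/4\},\qquad 1\le j\le h,
\]
are disjoint compact intervals. Our parameters $(x_j,\eta_j)_{j=1}^h$ range over the box $|x_j|\le1/(8L)$, $\eta_j\in I_j$. We first take $T$ large, then take the integer $J$ large depending on $T$, and set $N=2\pi J/L$. In this proof, $o(1)$ denotes a quantity that can be made arbitrarily small in this way, uniformly on the box. Put
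\[
\la_0=N+T(-1+\ri),\quad K_0=K,\qquad \la_j=N+x_j+\ri T\eta_j,\quad K_j=1\quad(1\le j\le h),
\]
and
\[
w(\la)=e^{-\ri L\la}\prod_{l=0}^h\left(\frac{(\la-\la_l)(\la+\bar\la_l)}{(\la-\bar\la_l)(\la+\la_l)}\right)^{K_l}.
\]
The map $\diag(w,1/w)$ is symmetric. It equals $\exp(p^{\rm out}\be_1)$ with $p^{\rm out}=\ri\log w$. Near infinity,
\[
p^{\rm out}=L\la+\frac4\la\sum_lK_l\Im\la_l+\cdots .
\]
Since $\ell_J\sim N/2$, we also have $p^{\rm out}=L\la+O(1/J)$ on $\mathcal A_J$ for fixed $T$.

We claim that
\begin{equation}\label{wlow}
\log|w(\la)|\ge\tfrac12L\Im\la
\end{equation}
if $\Im\la\ge0$ and $\la$ is at distance at least $1/(4L)$ from the zeros of $w$. Indeed, each zero $\zeta$ has imaginary part comparable to $T$, and
\[
\log\left|\frac{\la-\bar\zeta}{\la-\zeta}\right|=\frac12\log\left(1+\frac{4\Im\la\,\Im\zeta}{|\la-\zeta|^2}\right).
\]
This is $O(\Im\la/T)$ if $\Im\la\le\frac12\Im\zeta$, and is $O(\log T)$ otherwise. In both cases it is $o(1)\Im\la$, which proves the claim. In particular, away from its zeros and poles, $w$ takes the values $\pm1$ only on the real axis, and $w'\ne0$ there.

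\smallskip\noindent\emph{The surgery.}
On the disc $|\la-\la_l|\le1/(2L)$, write $w=u^{K_l}$, where $u$ has a simple zero at $\la_l$. Then
\begin{equation}\label{logu}
\frac{u'}u=\frac1{\la-\la_l}-\frac{\ri L}{K_l}+O(1/T).
\end{equation}
On the collar $1/(4L)\le|\la-\la_l|\le1/(2L)$ we thus have $L/2\le|u'/u|\le6L$, and $|u|\ge e^{cT}$ by \eqref{wlow}. Let $\chi$ be a fixed cut-off function of $|\la-\la_l|$ that passes from $1$ to $0$ across the collar. On the disc, replace $\diag(w,1/w)$ by
\[
A^{K_l},\qquad A=\begin{pmatrix}u&-\chi\\ \chi&(1-\chi^2)/u\end{pmatrix}\in\SL .
\]
Make the symmetric replacements near $\bar\la_l$, $-\la_l$ and $-\bar\la_l$. Finally, glue $M$ to the resulting map along $\mathcal A_J$. This defines a smooth symmetric map $\Mt$ on $\C$.

On a collar, $u^{-1}A=\diag(1,0)+O(e^{-cT})$ in $C^1$. So $A=\exp(p\nu)$, where $e^{-\ri p}/u-1$ and $\nu-\be_1$ are $O(e^{-cT})$ in $C^1$. It follows that $\mu$ and $\alpha$ are $O(e^{-cT})$ there, and the total defect is $o(1)$. Let $M_J$ be the straightening of $\Mt$.

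Where $\chi=1$, put $u=2\cos\vartheta$. Then
\[
A^{K_l}=\cos K_l\vartheta+\frac{\sin K_l\vartheta}{\sin\vartheta}\,(A-\cos\vartheta),
\]
and $A-\cos\vartheta$ never vanishes. By Rouch\'e's theorem, $u$ takes each value in $[-2,2]$ exactly once in the disc. So the disc contains two simple branch points, where $u=\pm2$, and $K_l-1$ simple scalar points distinct from these. Inside $\mathcal A_J$ we have the $4g_0$ branch points of $M$. In the remaining region there are only simple scalar points. Hence $M_J$ is regular of degree $2g$, where
\begin{equation}\label{count}
g=g_0+2(h+1)=4h-1 .
\end{equation}

\smallskip\noindent\emph{The choice of parameters.}
Let $\la_l^\pm$ be the images under $\phi$ of the points where $u=\pm2$. They depend continuously on the parameters. By \eqref{logu}, $u'(\la_l)$ is exponentially large in $T$, and $u=\pm2$ at the points $\la_l\pm(2+o(1))/u'(\la_l)$. Also $\phi=\la+o(1)$, and so $\phi'=1+o(1)$ near $\la_l$, where $\phi$ is holomorphic. Therefore, for $1\le j\le h$,
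\begin{equation}\label{ends}
|\la_0^\pm|=N-T+o(1),\qquad |\la_j^\pm|=N+x_j+o(1),\qquad \la_j^+-\la_j^-=\frac{4+o(1)}{w'(\la_j)} .
\end{equation}

We compute the argument of $w'(\la_j)$ factor by factor.
\begin{itemize}\itemsep=0pt
\item[--] The exponential contributes $-Lx_j$, since $LN\in2\pi\Z$.
\item[--] The factor $1/(\la_j-\bar\la_j)$ contributes $-\pi/2$.
\item[--] For $l\ne0,j$, we have $(\la_j-\la_l)/(\la_j-\bar\la_l)=(\eta_j-\eta_l)/(\eta_j+\eta_l)+o(1)$, and the leading term is real and bounded away from zero.
\item[--] The factor $\big((\la_j-\la_0)/(\la_j-\bar\la_0)\big)^K$ contributes $K\Theta(\eta_j)+o(1)$.
\item[--] All other factors are $1+o(1)$.
\end{itemize}
Since $\arg(\la_j^++\la_j^-)=o(1)$, it follows that
\[
\frac{|\la_j^+|^2-|\la_j^-|^2}{|\la_j^+-\la_j^-|\,|\la_j^++\la_j^-|}=\pm\sin\big(K\Theta(\eta_j)-Lx_j\big)+o(1),
\]
with a sign that depends only on $j$. So $|\la_j^+|-|\la_j^-|$ has opposite signs on the two faces of the box where $\eta_j\in\partial I_j$. By \eqref{ends}, $|\la_j^+|-N$ has opposite signs on the two faces $x_j=\pm1/(8L)$. The Poincar\'e--Miranda theorem now provides parameters for which $|\la_j^+|=|\la_j^-|=N$ for all $1\le j\le h$.

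For these parameters, the numbers $(\la_j^\pm)^2$ and their conjugates are $4h=g+1$ simple non-real roots of $R$ of modulus $N^2$. All other roots are smaller. Now fix $T$ and let $J\to\infty$. The set $\Sigma$ recedes to infinity, while $\|\mu\|_{L^1}$ and the coefficient of $1/\la$ in $p^{\rm out}$ stay bounded. Lemma~\ref{approx} completes the proof.
\end{proof}

\section{Stationary curves}\label{sec4}

\subsection{Density}

\begin{Proposition}\label{step3}
Every balanced loop is the limit in $H^{2-}$ of loops $\gamma_n$, defined for all large $n$, whose curvatures satisfy $\sF_n=0$.
\end{Proposition}

\begin{proof}
Let $M=\Delta+f\xi$ be the monodromy, of degree $2g$. Let $E_1,\dots,E_{g+1}$ be the roots of $R$ of maximal modulus, and choose $\la_j$ with $\la_j^2=E_j$. Here the prime denotes $d/d\la$.

\smallskip\noindent\emph{An isoperiodic family.}
Put $P(\la)=R(\la^2)$ and $b=-\Delta'/f$. Differentiating $1-\Delta^2=f^2P$ gives $\Delta b=f'P+\frac12fP'$. Since $M$ is regular, $b$ is entire, and it is nonzero at the scalar points and at the $\la_j$. Near infinity $b=p'\sqrt P$, so $b$ is a real even polynomial of degree $2g$.

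Surround the zeros of $b$ by small discs that contain no scalar point and none of the points $\pm\la_j$. Let $\chi$ be a cut-off function supported in these discs, invariant under $\la\mapsto-\la$ and $\la\mapsto\bar\la$, and equal to $1$ near the zeros of $b$. We choose it so that $\Sigma=\operatorname{supp}d\chi$ contains no branch point. Then $\Delta\ne\pm1$ and $\Delta'\neq0$ on $\Sigma$.

By B\'ezout's identity, there is a real traceless polynomial matrix $\omega$ with $\langle\omega,\xi\rangle=1$, whose components have the same parities as those of $\xi$. For $c$ near $0$ in the $g$-dimensional space of real odd polynomials of degree less than $2g$, put
\[
\Mt_c=M\exp(\chi c\,\omega).
\]
This map is symmetric, and its defect tends to $0$ with $c$. It has the same scalar points as $M$ and the same number of branch points, and the latter vary continuously. So its straightening $M_c$ is of finite type and degree $2g$, with roots $E_l(c)$ continuous in $c$. For $j\le g+1$, the root $E_j(c)=\phi_c(\la_j)^2$ is a smooth function of $c$.

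To first order in $c$, the half-trace of $\Mt_c$ changes by $-\chi cf=\chi(c/b)\Delta'$. Hence $\dot\mu=(c/b)\dbar\chi$, and Lemma~\ref{straight}(iii) gives $\dot\phi=(\chi-1)c/b$. Thus the $\la_j$ move with velocity $-c/b$, as in the deformations of \cite{GS}. Introduce one more real parameter $t$, and put
\[
\zeta_l=e^tE_l(c)/|E_1(0)| .
\]
At $(c,t)=0$, the derivative of $\log\zeta_j$ in the direction $(c,t)$ is
\[
\frac{t\,b(\la_j)-2c(\la_j)/\la_j}{b(\la_j)},\qquad 1\le j\le g+1 .
\]
The numerator is a polynomial of degree at most $g$ in $\la_j^2$. If it vanishes for all $j$, it vanishes identically. Its leading coefficient then gives $t=0$, and so $c=0$. By the inverse function theorem, $\zeta_1,\dots,\zeta_{g+1}$ can be prescribed freely near their initial values $\zeta_j^*$, subject only to occurring in conjugate pairs.

\smallskip\noindent\emph{Asymptotics of the coefficients.}
Let $\hat r_m$ be the Taylor coefficients of $\prod_{l\le2g}(1-\zeta_lv)^{-1/2}$ at $v=0$. They are positive multiples of the numbers $r_m$ of $M_c$. If $\zeta_j=\zeta_j^*+O(1/m)$ for $j\le g+1$, then, uniformly,
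\begin{equation}\label{darboux}
\sqrt{\pi m}\;\hat r_m=\sum_{j=1}^{g+1}C_j\zeta_j^m+o(1),\qquad C_j=\prod_{l\le 2g,\ l\ne j}\big(1-\zeta_l^*/\zeta_j^*\big)^{-1/2}\neq0,
\end{equation}
with principal branches. This is Darboux's method \cite[Section~8.4]{Sz}. To check it, expand the contour in Cauchy's formula to a fixed circle of radius slightly greater than $1$, with radial slits running in to the points $1/\zeta_j$, $j\le g+1$. The circle contributes an exponentially small amount. The $j$th slit contributes
\[
\frac{\zeta_j^m}{\pi}\int_1^{x_j}x^{-m-1}(x-1)^{-1/2}\prod_{l\ne j}\big(1-x\zeta_l/\zeta_j\big)^{-1/2}dx=\frac{\zeta_j^m\,(C_j+o(1))}{\sqrt{\pi m}},
\]
where $x_j>1$ stays away from $1$.

\smallskip\noindent\emph{Solving the equations.}
Put $\kappa_j=\prod_{l\le g+1,\,l\ne j}(\zeta_j^*-\zeta_l^*)^{-1}$. By Lagrange interpolation,
\[
\sum_{j=1}^{g+1}\kappa_j(\zeta_j^*)^i=0\quad(0\le i<g),\qquad \sum_{j=1}^{g+1}\kappa_j(\zeta_j^*)^g=1 .
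\]
Given $n$, let $m=n-g+1$. Since $|\zeta_j^*|=1$, there are numbers $\beta_j$, bounded independently of $m$ and occurring in conjugate pairs, such that $C_j(\zeta_j^*)^me^{\beta_j}=\kappa_j$. Prescribe
\[
\zeta_j=\zeta_j^*\exp\big((\beta_j+u_j)/m\big),
\]
where $u$ ranges over the tuples with $|u_j|\le1$ that occur in conjugate pairs. This set is a closed cell of real dimension $g+1$.

By \eqref{darboux}, the continuous map $u\mapsto\sqrt{\pi m}\,(\hat r_m,\dots,\hat r_{m+g})\in\R^{g+1}$ converges uniformly, as $m\to\infty$, to
\[
u\longmapsto\Big(\sum_j\kappa_je^{u_j}(\zeta_j^*)^i\Big)_{i=0}^g .
\]
The limit map is injective, by the Vandermonde determinant, and it sends $0$ to $(0,\dots,0,1)$. So it has degree $\pm1$ at this value, and the approximating maps attain this value for all large $m$. We obtain parameters $c_n\to0$ for which $r_{n-g+1}=\dots=r_n=0$. By Proposition~\ref{crit}, the function with monodromy $M_{c_n}$ satisfies $\sF_n=0$. Lemma~\ref{approx} applies to the maps $\Mt_{c_n}$.
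\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(a)}]
The topology of $H^{2-}$ is metrizable. The set of loops with $\sF_n=0$ is nonempty, since it contains the Legendrian great circles. Let $d_n(\gamma)$ be the distance from $\gamma$ to this set. The function $\limsup_nd_n$ is continuous, and it vanishes on balanced loops by Proposition~\ref{step3}. Balanced loops are dense by Propositions~\ref{step1} and~\ref{step2}. So $d_n(\gamma)\to0$ for every loop $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{knots}}]
A Legendrian knot $\gamma$ has a neighborhood contactomorphic to a fiberwise convex neighborhood of the zero section in $J^1(S^1)$ \cite[Section~2.5]{Ge}. For large $n$ the loop $\gamma_n$ is $C^1$-close to $\gamma$, so it parametrizes the $1$-jet of a function $\psi$. The $1$-jets of $t\psi$, $0\le t\le1$, form a Legendrian isotopy from $\gamma$ to $\gamma_n$.
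\end{proof}

\subsection{Sharpness}

Near a fixed curvature function in $L^2$, distant branch points come in well separated pairs. We show that the outermost pair then prevents two consecutive coefficients from vanishing.

\begin{Lemma}\label{legendre}
Let $0<\theta\le\min(1,\beta)$. Let $\Phi(t)=\sum_j\Phi_jt^j$ be holomorphic on $|t|\le e^\beta$, with $\Phi_0=1$ and total variation at most $1/2$ on the circle $|t|=e^\beta$. Then no two consecutive Taylor coefficients $a_m$, $a_{m+1}$ of $\Phi(t)(1-2t\cos\theta+t^2)^{-1/2}$ both vanish.
\end{Lemma}

\begin{proof}
Hardy's inequality \cite[Section~3.6]{Du} states that $\sum|b_j|/(j+1)\le\frac12\oint_{|t|=1}|F|\,|dt|$ for $F=\sum b_jt^j$ holomorphic on the closed unit disc. Applying it and Cauchy's estimate to the derivative of $\Phi(e^\beta t)$, we get
\begin{equation}\label{hardy}
\sum_{j\ge1}|\Phi_j|e^{j\theta}\le\frac14,\qquad |\Phi_j|\le\frac1{4\pi j}\quad(j\ge1).
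\end{equation}
We have $a_m=\sum_{j\le m}\Phi_jP_{m-j}$, where $P_l=P_l(\cos\theta)$ is the Legendre polynomial. Recall that $P_l$ is a convex combination of the numbers $\cos j\theta$, $0\le j\le l$. So $|P_l|\le1$, and $P_l>1/2$ for $l\le m_0:=\lfloor1/\theta\rfloor$. Hence $a_m\neq0$ if $m\le m_0$.

Now let $m>m_0$, and put $v_l=P_{l+1}-e^{-\ri\theta}P_l$. The recurrence $(l+1)P_{l+1}=(2l+1)P_l\cos\theta-lP_{l-1}$ is equivalent to
\[
v_l=e^{\ri\theta}v_{l-1}-\frac1{l+1}\Re\big(e^{\ri\theta}v_{l-1}\big).
\]
Thus $|v_l|$ is nonincreasing and $(l+1)|v_l|$ is nondecreasing. Also $|v_0|=\sin\theta$ and $|v_{m_0}|\ge P_{m_0}\sin\theta\ge\frac12\sin\theta$. Since $m_0+1>1/\theta$, it follows that
\[
|v_{m-j}|\le2(1+j\theta)|v_m|\quad(0\le j\le m),\qquad (m+1)|v_m|\ge\frac{\sin\theta}{2\theta}>\frac13 .
\]
Finally, $a_{m+1}-e^{-\ri\theta}a_m=\sum_{j=0}^m\Phi_jv_{m-j}+\Phi_{m+1}$. By \eqref{hardy}, its modulus is at least $\frac12|v_m|-\frac1{4\pi(m+1)}>0$.
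\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(b)}]
Let stationary loops converge in $H^2$ to a loop $\gamma$ of length $L$ and curvature $k$. Rescale their curvatures to functions $k_i$ of period $L$. Then $k_i\to k$ in $L^2$, and each $k_i$ satisfies \eqref{vanish} for some $n=n_i$.

Fix a small $\epsilon>0$, depending only on $L$. By \eqref{asym} and Rouch\'e's theorem, for all large $J$ the following holds for $k$ and for every $k_i$. The function $1-\Delta^2$ has $4J+2$ zeros in $|\la|<\ell_J$, has two zeros within distance $\epsilon$ of $\pi j/L$ for each $|j|>J$, and has no others. For real $\la$ we have $M\in\mathrm{SU}(2)$, so every real zero is a scalar point. The $j$th pair therefore has the form $\tau_j\pm\ri y_j$, with $\tau_j$ real and $0\le y_j<\epsilon$. If $y_j=0$, it is a simple scalar point and not a branch point. If $y_j>0$, it consists of two simple branch points, and we say that the $j$th gap is \emph{open}.

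Suppose first that $k$ has finitely many open gaps. Outside a large disc, $1-\Delta^2$ then has a holomorphic square root $S$, which equals $(1+o(1))\sin L\la$ away from the $\epsilon$-discs. The functions $\nu=(M-\Delta)/S$ and $(\Delta+\ri S)e^{-\ri L\la}$ are holomorphic outside the large disc. By \eqref{asym} they tend to $\be_1$ and $1$ away from the $\epsilon$-discs; for the second function in the upper half-plane, use $(\Delta+\ri S)(\Delta-\ri S)=1$. By the maximum principle they have these limits at $\infty$. So $M$ is of finite type, and $\gamma$ is real-analytic by Proposition~\ref{realize} and Lemma~\ref{conv}.

Suppose instead that $k$ has infinitely many open gaps. Increase $J$ so that two open gaps with positive index lie in $|\la|<\ell_J$. An open gap of $k$ is open for $k_i$ when $i$ is large. So the polynomial $R$ of $k_i$ has $d_0\ge4$ roots in $|E|<\ell_J^2$, and the index $j_*$ of the last open gap of $k_i$ tends to infinity with $i$. Let $g_1$ be the number of open gaps of $k_i$ with $J<j<j_*$. Then $d=d_0+2g_1+2$, so $g\ge g_1+3$. Also $n\ge g$, by \eqref{vanish} and $r_0=1$.

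Multiply the series $\sum r_mt^m$ by the polynomial $\prod(1-\tau_j^2t)$, taken over these $g_1$ gaps. By \eqref{vanish}, the coefficients of $t^{n-2}$ and $t^{n-1}$ in the product vanish. With $E_*=(\tau_{j_*}+\ri y_{j_*})^2$ and $t=\la^{-2}$, the product equals $\Phi\cdot\big((1-E_*t)(1-\bar E_*t)\big)^{-1/2}$, where
\[
\Phi=\prod_{|E_l|<\ell_J^2}\Big(1-\frac{E_l}{\la^2}\Big)^{-1/2}\prod_{J<|j|<j_*}\Big(1+\frac{y_j^2}{(\la-\tau_j)^2}\Big)^{-1/2}.
\]
This function is holomorphic for $|\la|\ge\ell_{j_*-1}$ and equals $1$ at $\infty$.

We estimate its total variation on the circle $|\la|=\ell_{j_*-1}$. The variation of the logarithm of the first product tends to $0$ as $i\to\infty$, since $J$ is fixed. The logarithm of the $j$th factor of the second product has variation at most
\[
C\epsilon^2\oint\frac{|d\la|}{|\la-\tau_j|^3}\le\frac{C\epsilon^2}{(j_*-|j|)^2},
\]
where the constants depend only on $L$. Since $\log\Phi$ has mean zero on the circle, it is bounded there by its variation. So $\Phi$ has total variation at most $1/2$ if $\epsilon$ is small and $i$ is large.

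Now take $|E_*|t$ as the variable, and put $\theta=\arg E_*$ and $e^\beta=|E_*|/\ell_{j_*-1}^2$. Then $0<\theta\le C\epsilon/j_*$ and $\beta\ge c/j_*$, with $c>0$ depending only on $L$. For small $\epsilon$, Lemma~\ref{legendre} gives a contradiction. Hence $\gamma$ is real-analytic.

Finally, a real-analytic loop admits arbitrarily $C^\infty$-small Legendrian perturbations that are supported on a short arc and change its trace. The perturbed loops are not real-analytic. So the $H^2$-closure of the set of stationary loops has empty interior.
\end{proof}

\section{Discussion}\label{sec5}

We have shown that the closed curves which move rigidly under a single flow $\VZ_n$ approximate every closed Legendrian curve as $n\to\infty$, and that this holds in $H^r$ exactly when $r<2$. In particular, stationarity places no restriction on the Legendrian knot type. Several questions remain.

First, our proof gives no useful bound on $n$. One would like to estimate the least $n$ for which a given Legendrian knot type contains a $\VZ_n$-stationary curve. We do not know whether a single value of $n$ suffices for all types.

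Next, it is asked in \cite[Section~5]{CIM} whether $\VZ_n$-stationary curves come from a completely integrable contact-Hamiltonian system. Section~\ref{sec2} supplies a finite-dimensional Lax equation and the closure conditions for every $n$, but we have not constructed a contact structure.

Last, surgery preserves any condition stating that the monodromy is scalar at a given point. We therefore expect analogues of Theorem~\ref{main} in the other Sasakian space forms studied in \cite{Ko,MN}, and for the vortex filament hierarchy. We have not carried out these extensions.

\end{document}
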